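\documentclass[12pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\RA}{\mathsf{RA}}
\newcommand{\RRA}{\mathsf{RRA}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Str}{\mathsf{Str}\,}
\newcommand{\Cm}{\mathfrak{Cm}\,}
\newcommand{\Mm}{\mathfrak{M}}
\newcommand{\Bb}{\mathfrak{B}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\id}{\mbox{1'}}
\newcommand{\qed}{\hfill\mbox{$\Box$}\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{prb}{Problem}[section]

\begin{document}

\title{Representability of completions is not absolute}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that strong representability of atom structures is not
set-theoretically absolute, and that it is not preserved by elementary
equivalence, or even by $L_{\infty\kappa}$-equivalence for any
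$\kappa$. This holds for relation algebras and for cylindric algebras
of every finite dimension $n\ge3$, and it gives negative answers to
questions of R. Hirsch and I. Hodkinson. We exhibit a representable
relation algebra whose completion is representable exactly when the
continuum hypothesis fails. These results come from a construction
that translates every universal second-order property of structures
into strong representability. Two further applications are that the
countable strongly representable atom structures form a complete
coanalytic set, and that a downward L\"owenheim--Skolem theorem for
strong representability is equivalent to the existence of a
supercompact cardinal.
\end{abstract}

\section{Introduction}\label{intro-sec}

The operations of an atomic relation algebra are determined by what
they do to atoms, and this information is called the atom structure of
the algebra. The largest algebra with a given atom structure $S$ is
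the complex algebra $\Cm S$ of all sets of atoms. It is the
completion, in the sense of J. D. Monk \cite{monk}, of each of the
others. When $\Cm S$ is representable, $S$ is said to be
\emph{strongly representable}. The same terminology is used for
cylindric algebras.

I. Hodkinson \cite{hod} discovered that the atom structure of a
representable algebra need not be strongly representable. Y. Venema
\cite{ven} showed that the atom structures of representable algebras
form an elementary class. The strongly representable ones do not:
Hirsch and Hodkinson \cite{hh02} proved that their class is not closed
under ultraproducts, which settled a question of R. Maddux
\cite{mad82}. They later proved the same for cylindric algebras of
finite dimension $n\ge3$ \cite{hh09}; for related signatures see
\cite{bh}. They asked whether the class is at least closed under
elementary equivalence, and whether it is absolute in the sense of set
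theory (see the problems in \cite[Chapter 14]{hhbook}).

The examples of \cite{hh02,hh09} are built from graphs, and they are
strongly representable exactly when the graph has infinite chromatic
number. This property of a graph depends only on its finite subgraphs.
So it is absolute, and elementarily equivalent graphs agree on it. A
different kind of example is therefore needed.\footnote{The
introduction of \cite{an} attributes to \cite[Corollary 14.14]{hhbook}
a pair of elementarily equivalent relation algebra atom structures of
which only one is strongly representable. The theorem of \cite{hh02}
is about ultraproducts, and we know of no earlier construction of such
a pair.}

Here we answer both questions in the negative. We start from a graph
together with a map from its vertices to a set $Y$. From these data we
build atom structures that are strongly representable exactly when
\emph{every} set of vertices mapping onto $Y$ has infinite chromatic
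number (Theorem \ref{crit-thm}). When the map is the identity, this is
the criterion of Hirsch and Hodkinson. When its fibres are infinite,
compactness is lost, and the condition can express an arbitrary
universal second-order sentence (Theorem \ref{so-thm}). It follows
that any two distinct transitive models $M\subseteq N$ of ZFC with the
same ordinals disagree about the strong representability of some atom
structure, and that no logic $L_{\infty\kappa}$ can recognize strong
representability (Theorem \ref{main-thm}).

Section \ref{col-sec} is combinatorial. In it we colour the
$(n-1)$-element subsets of an infinite set with ultrafilters. The use
of independent sets, and of ultrafilters containing none of them,
comes from \cite{hh02,hh09}. The device of reserving some colours for
demanded witnesses comes from the rainbow construction
\cite{hh97,hhbook}. In section \ref{atom-sec} we define the atom
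structures and turn the colourings into representations. Section
\ref{compl-sec} contains the applications.

\section{Colouring with ultrafilters}\label{col-sec}

Graphs are undirected and have no loops. A set of vertices is
\emph{independent} if no two of its elements are adjacent.

\begin{Def}\label{fib-def}
A \emph{fibred graph} $\Gamma$ consists of a graph with vertex set
$Z$, a nonempty set $Y$, and a map $\pi:Z\to Y$, which need not be
onto. It is \emph{finitely covered} if
$Y=\pi[Q_1]\cup\dots\cup\pi[Q_m]$ for finitely many independent sets
$Q_1,\dots,Q_m\subseteq Z$.
\end{Def}

Fix a fibred graph $\Gamma$. Let $Z^\circ=\{z^\circ:z\in Z\}$ be a
copy of $Z$. The set of \emph{colours} is the disjoint union
\[ C=\{f\}\cup\{g\}\cup\{h\}\cup\{s\}\cup Y\cup Z\cup Z^\circ ,\]
and we call these seven sets the \emph{sorts}. The following triples
of colours, in any order, are \emph{forbidden}. Here $c\in C$,
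$y\in Y$ and $z,t\in Z$.
\[
\begin{array}{lll}
\mbox{(F1)} & g,\ h,\ c & \mbox{when } c\notin Y,\\
\mbox{(F2)} & g,\ z,\ c & \mbox{when } c\notin Y\cup\{z^\circ\},\\
\mbox{(F3)} & h,\ h,\ y, & \\
\mbox{(F4)} & h,\ z,\ y & \mbox{when } y\ne\pi(z),\\
\mbox{(F5)} & s,\ z^\circ,\ t^\circ &
   \mbox{when $z,t$ are equal or non-adjacent.}
\end{array}
\]
A finite sequence of colours is \emph{allowed} if no three of its
entries form a forbidden triple.

Let $\beta C$ be the set of ultrafilters on $C$. We identify each
colour with its principal ultrafilter. We write $\beta Y$, $\beta Z$
and $\beta Z^\circ$ for the sets of ultrafilters that contain the
respective sort. Each $q\in\beta Z$ has images $\pi(q)\in\beta Y$ and
$q^\circ\in\beta Z^\circ$. A sequence $(\alpha_1,\dots,\alpha_m)$ of
ultrafilters is \emph{allowed} if $X_1\times\dots\times X_m$ contains
an allowed sequence of colours whenever $X_i\in\alpha_i$ for all $i$.
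Permutations and subsequences of allowed sequences are allowed. For
$\gamma\in\beta C$ and $q\in\beta Z$ we have
\[\tag{1}\label{basic}
\begin{array}{l}
\mbox{if $(g,h,\gamma)$ is allowed, then $\gamma\in\beta Y$;}\\
\mbox{if $(h,h,\gamma)$ is allowed, then $\gamma\notin\beta Y$;}\\
\mbox{if $(h,q,\gamma)$ is allowed and $\gamma\in\beta Y$, then
$\gamma=\pi(q)$.}
\end{array}
\]
The first two statements restate (F1) and (F3). In the third, (F4)
shows that each member of $\gamma$ meets $\pi[X\cap Z]$ for every
$X\in q$, and these sets generate $\pi(q)$.

Next we give a rule for choosing an ultrafilter that is compatible
with two given pairs of ultrafilters. Pairs are unordered, and their
two entries may coincide. The pairs $\{g,h\}$ and $\{g,q\}$, for
$q\in\beta Z$, are called \emph{green}. Fix $p\in\beta Y$. Define a
symmetric function $r$ of two pairs as follows, where $q$ ranges over
$\beta Z$:
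\[
\begin{array}{ll}
r(P,P')=f & \mbox{if neither $P$ nor $P'$ is green,}\\
r(P,\{h,q\})=\pi(q) & \mbox{if $P$ is green,}\\
r(\{g,q\},\{h,h\})=q^\circ, & \\
r(\{g,h\},\{h,h\}) & \mbox{is undefined,}\\
r(P,P')=p & \mbox{in all remaining cases.}
\end{array}
\]

\begin{lem}\label{rule-lem}
Let $P=\{\alpha,\alpha'\}$, and assume that each of
$\gamma_1,\dots,\gamma_m$ is of the form $r(P,P')$ for some pair $P'$.
Then $(\alpha,\alpha',\gamma_1,\dots,\gamma_m)$ is allowed.
\end{lem}

\noindent{\bf Proof.} Let a member of each of these ultrafilters be
given. We may assume that each given set lies within one sort. We have
to choose an allowed sequence $(c,c',e_1,\dots,e_m)$ from the given
sets.

Assume that $P=\{g,q\}$ with $q\in\beta Z$. Then each $\gamma_j$ is
$q^\circ$ or lies in $\beta Y$. Choose $z$ in the given member of $q$
so that $z^\circ$ lies in all the given members of $q^\circ$. Take
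$e_j=z^\circ$ when $\gamma_j=q^\circ$, and choose the other $e_j$
arbitrarily. Neither $h$ nor $s$ occurs in the resulting sequence, so
only (F2) could apply, and it does not.

Assume that $P=\{h,h\}$. Then each $\gamma_j$ is $f$ or lies in
$\beta Z^\circ$. Any choice works, because every forbidden triple has
an entry in $\{g,s\}\cup Y$.

In all other cases, each $e_j$ will lie in $Y\cup\{f\}$. Every
forbidden triple has at least two entries outside $Y\cup\{f\}$, so
only the triples $(c,c',e_j)$ need checking. If $P=\{g,h\}$, then all
$\gamma_j$ lie in $\beta Y$ and any choice works. If $P=\{h,q\}$ with
$q\in\beta Z$, then each $\gamma_j$ is $f$ or $\pi(q)$. Choose $z$ in
the given member of $q$ so that $\pi(z)$ lies in all the given members
of $\pi(q)$, and take $e_j=f$ or $e_j=\pi(z)$ accordingly. For any
other $P$, the pair $\{c,c'\}$ is not of the form $\{g,h\}$,
$\{g,z\}$, $\{h,h\}$ or $\{h,z\}$, so no $(c,c',e_j)$ is forbidden.
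\qed

Fix a finite $n\ge3$. A \emph{face} of a set $U$ is a subset with
$n-1$ elements, and a \emph{simplex} is a subset with $n$ elements. We
abbreviate $K\cup\{a,b\}$ to $Kab$, and similarly for other numbers of
points. For relation algebras only $n=3$ is needed. In that case faces
are edges, simplices are triangles, and the $(n-3)$-element sets $K$
below are empty.

\begin{thm}\label{col-thm}
Assume that $\Gamma$ is not finitely covered, and let
$\kappa\ge|\beta C|$ be an infinite cardinal. There is a map $\lambda$
from the faces of $\kappa$ to $\beta C$ for which {\rm (i)--(iii)}
hold.
\begin{description}
\item[(i)] The values of $\lambda$ on the $n$ faces of any simplex
form an allowed sequence.
\item[(ii)] If $B=\{u_1,\dots,u_{n-1}\}$ is a face and
$(\lambda(B),\alpha_1,\dots,\alpha_{n-1})$ is allowed, then there are
$\kappa$ many $w\notin B$ such that
$\lambda(Bw\setminus\{u_i\})=\alpha_i$ for all $i$.
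\item[(iii)] For every $(n-2)$-element set $H\subseteq\kappa$ and
every $\gamma\in\beta C$, there is $w\notin H$ with
$\lambda(Hw)=\gamma$.
\end{description}
\end{thm}

\noindent{\bf Proof.} The sets $\pi[Q]$, for $Q$ independent, generate
a proper ideal of subsets of $Y$. Choose $p\in\beta Y$ containing none
of them, and use this $p$ in the definition of $r$. Then
\[\tag{2}\label{loop}
\mbox{if $q\in\beta Z$ and $\pi(q)=p$, each $X\in q$ contains two
adjacent vertices,}\]
because $\pi[X\cap Z]\in p$.

A \emph{task} consists of a face $B=\{u_1,\dots,u_{n-1}\}$, with this
enumeration, and of ultrafilters $\alpha_1,\dots,\alpha_{n-1}$. There
are $\kappa$ tasks. Assign a task to each ordinal $w$ with
$n-1\le w<\kappa$, so that every task is used $\kappa$ times. Give the
face $B_0=\{0,\dots,n-2\}$ the value $f$.

At step $w$ we define $\lambda$ on the faces with largest element $w$.
Call a simplex allowed if it satisfies (i), and assume inductively
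that all simplices of ordinals below $w$ are allowed. We keep the task
assigned to $w$ if $B\subseteq w$ and
$(\lambda(B),\alpha_1,\dots,\alpha_{n-1})$ is allowed. Otherwise we
replace it by the task $B_0,f,\dots,f$. Put $\Delta_w=Bw$ and
$\lambda(\Delta_w\setminus\{u_i\})=\alpha_i$. So $\Delta_w$ is
allowed. A new face with two or more points outside $\Delta_w$ gets
the value $f$. A new face with exactly one point $a$ outside
$\Delta_w$ has the form $Kaw$, where $B=Kuv$, and we put
\[\tag{3}\label{rule}
\lambda(Kaw)=r\bigl(\{\lambda(Kua),\lambda(Kuw)\},\
\{\lambda(Kva),\lambda(Kvw)\}\bigr).\]
This value is defined. Otherwise, one of the allowed simplices $Ba$
and $Bw$ would have faces with values $g,h,\lambda(B)$, and the other
would have faces with values $h,h,\lambda(B)$, against \eqref{basic}.

All values of $r$ lie in $\{f\}\cup\beta Y\cup\beta Z^\circ$.
Therefore, at every stage,
\[\tag{4}\label{res}
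\mbox{if $\lambda(F)\in\{g,h,s\}\cup\beta Z$, then
$F\subseteq\Delta_{\max F}$.}\]

We show that each simplex $N\ne\Delta_w$ with largest element $w$ is
allowed. Assume first that $N\setminus\Delta_w=\{a\}$. Then $N$ omits
exactly one point $v$ of $B$. Let
$P=\{\lambda(N\setminus\{w\}),\lambda(N\setminus\{a\})\}$. Any other
face of $N$ is $N\setminus\{u\}=Kaw$ with $B=Kuv$, and the first pair
in \eqref{rule} is then $P$. So $N$ is allowed by Lemma
\ref{rule-lem}.

If $N$ has at least three points outside $\Delta_w$, then all of its
faces except possibly one have value $f$, and $N$ is allowed.

It remains to treat $N=Kabw$, where $B=Kuv$ and $a,b\notin\Delta_w$.
The faces $Kaw$ and $Kbw$ get their values from \eqref{rule}. All
faces other than these two and $Kab$ have value $f$. Each of
(F1)--(F4) needs two entries from $\{g,h\}\cup Z$, so only (F5) can
cause trouble. Thus $N$ is allowed, unless perhaps
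\[\lambda(Kab)=s,\qquad\lambda(Kaw)=q_1^\circ,\qquad
\lambda(Kbw)=q_2^\circ\]
for some $q_1,q_2\in\beta Z$. Assume that this is the case. By the
definition of $r$, we can name $u,v$ so that
\[\lambda(Kva)=\lambda(Kvw)=h,\qquad
\{\lambda(Kua),\lambda(Kuw)\}=\{g,q_1\}.\]
Since $\lambda(Kuw)\ne h$, the same definition gives
\[\lambda(Kvb)=h,\qquad\{\lambda(Kub),\lambda(Kuw)\}=\{g,q_2\}.\]

The main point of the proof is that in this situation the value of $B$
was chosen by our rule, and not by a task:
\[\tag{5}\label{key}
\lambda(Kuv)=r\bigl(\{\lambda(Kua),h\},\ \{\lambda(Kub),h\}\bigr).\]
Indeed, let $m$ be the largest element of the $(n+1)$-element set
$Kabuv$. Statement \eqref{res} applies to each of the five faces
\[Kab,\quad Kua,\quad Kub,\quad Kva,\quad Kvb,\]
so those that contain $m$ lie in the $n$-element set $\Delta_m$. If
$m$ belonged to $Kab$, those faces would cover all of $Kabuv$, which
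is impossible. So $m$ is $u$ or $v$, and $\Delta_m=Kabm$. The face
$Kuv$ has largest element $m$ and exactly one point outside
$\Delta_m$. Its value was therefore given by \eqref{rule} at step $m$,
and this is \eqref{key}.

Suppose that $\lambda(Kuw)=g$. Then the two pairs in \eqref{key} are
$\{q_1,h\}$ and $\{q_2,h\}$, so $\lambda(B)=f$. The allowed simplex
$\Delta_w$ now has faces with values $g,h,f$, against \eqref{basic}.
Hence $\lambda(Kuw)=q_1=q_2$ and $\lambda(Kua)=\lambda(Kub)=g$. By
\eqref{key}, $\lambda(B)=p$. So $\Delta_w$ has faces with values
$h,q_1,p$, and \eqref{basic} gives $\pi(q_1)=p$. By \eqref{loop}, the
intersection of any two members of $q_1^\circ$ contains some
$z^\circ,t^\circ$ with $z,t$ adjacent. The sequence
$(s,z^\circ,t^\circ,f,\dots,f)$ is allowed, and hence so is $N$. This
completes the induction and proves (i).

Property (ii) holds because each task is used $\kappa$ times. For
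(iii), choose $u\notin H$ and let $P=\{\lambda(Hu),\gamma\}$. The
value $\rho=r(P,P)$ is defined, and
$(\lambda(Hu),\gamma,\rho,\dots,\rho)$ is allowed by Lemma
\ref{rule-lem}. Apply (ii) to $B=Hu$ with $u_1=u$. \qed

\section{Atom structures of fibred graphs}\label{atom-sec}

We use \cite{hhbook} and \cite{hmt} for the basic notions. The
varieties of representable relation algebras and of representable
$n$-dimensional cylindric algebras are denoted by $\RRA$ and $\RCA_n$.

The relation algebra atom structure $S(\Gamma)$ has universe
$C\cup\{\id\}$, where $\id$ is the only identity atom. All atoms are
self-converse. The \emph{consistent} triples are the allowed triples
of colours, and the permutations of $(\id,a,a)$ for each atom $a$. In
the complex algebra, $X;X'$ is the set of atoms $c$ such that
$(a,b,c)$ is consistent for some $a\in X$ and $b\in X'$.

An atom of the cylindric atom structure $S_n(\Gamma)$ consists of an
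equivalence relation $\sim$ on $n=\{0,\dots,n-1\}$, called its
\emph{kernel}, and an assignment of a colour to each face of the
quotient $n/{\sim}$. When $\sim$ has $n$ classes, we require the $n$
colours to form an allowed sequence. So an atom with $n-1$ classes
carries one colour, and an atom with fewer classes carries none. The
\emph{$i$-th side} $\sigma_i(a)$ of an atom $a$ is the restriction of
$\sim$ to $n\setminus\{i\}$, together with the colour of
$\{j/{\sim}:j\ne i\}$ if this set is a face. We call that colour the
\emph{$i$-th colour} of $a$. In the complex algebra,
\[ c_iX=\sigma_i^{-1}[\sigma_i[X]],\qquad
d_{ij}=\{a: i\sim j\mbox{ in }a\}.\]

In the relation algebra case, the obstruction to representability will
already be visible in Maddux's variety $\RA_5\supseteq\RRA$; see
\cite{mad83} or \cite[Chapter 12]{hhbook}. Each member of $\RA_5$ is a
subalgebra of an atomic relation algebra $\Bb$ that has a
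\emph{five-dimensional relational basis}. We need the following
properties of such a basis. It is a set of maps $N$ from $5\times5$ to
the atoms of $\Bb$. Each $N(j,i)$ is the converse of $N(i,j)$, and
$N(i,j)\le N(i,k);N(k,j)$. Every atom is $N(0,1)$ for some $N$ in the
basis. Finally, if $N(i,j)\le a;b$ and $k\ne i,j$, then some $N'$ in
the basis agrees with $N$ away from $k$ and has $N'(i,k)\le a$ and
$N'(k,j)\le b$.

\begin{thm}\label{crit-thm}
Let $\Gamma$ be a fibred graph and let $3\le n<\omega$.
\begin{description}
\item[(i)] If $\Gamma$ is not finitely covered, then
$\Cm S(\Gamma)\in\RRA$ and $\Cm S_n(\Gamma)\in\RCA_n$.
\item[(ii)] If $\Gamma$ is finitely covered, then
$\Cm S(\Gamma)\notin\RA_5$ and $\Cm S_n(\Gamma)\notin\RCA_n$.
\end{description}
\end{thm}

\noindent{\bf Proof.} We use two standard consequences of the
ultrafilter theorem. First, if $\varphi$ is a map and $\varphi[X]$
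belongs to an ultrafilter $\gamma$, then $\gamma$ is the image of an
ultrafilter containing $X$. Second, a sequence of ultrafilters is
allowed if and only if it is the sequence of coordinate images of an
ultrafilter on the set of allowed sequences of colours.

We begin with (i) for relation algebras. Take $\lambda$ from Theorem
\ref{col-thm} with $n=3$. For a set $X$ of atoms let
\[\rep(X)=\{(u,v):u\ne v,\ X\cap C\in\lambda(uv)\}\cup
\{(u,u):\id\in X\},\]
where $u,v$ range over $\kappa$. This is a Boolean homomorphism which
respects identity and converse. It is one-to-one by Theorem
\ref{col-thm}(iii). By additivity, it is enough to check composition
for $X,X'\subseteq C$.

Assume that $X\in\lambda(uw)$ and $X'\in\lambda(wv)$. If $u=v$, then
$X$ meets $X'$, so $\id\in X;X'$. If $u\ne v$, then
$C\setminus(X;X')\notin\lambda(uv)$ by Theorem \ref{col-thm}(i). In
both cases $(u,v)\in\rep(X;X')$.

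Conversely, let $(u,v)\in\rep(X;X')$. If $u=v$, there is a colour in
$X\cap X'$, and Theorem \ref{col-thm}(iii) gives an edge $uw$ with
this value. If $u\ne v$, then the set of first entries of the allowed
triples in $C\times X\times X'$ belongs to $\lambda(uv)$. So there is
an allowed triple $(\lambda(uv),\alpha,\alpha')$ with $X\in\alpha$ and
$X'\in\alpha'$. Theorem \ref{col-thm}(ii) gives $w$ with
$\lambda(uw)=\alpha$ and $\lambda(wv)=\alpha'$. Thus $\rep$ is a
representation.

Next we prove (i) for cylindric algebras. Take $\lambda$ from Theorem
\ref{col-thm}, with $\kappa$ at least the number of ultrafilters on
$S_n(\Gamma)$. Each such ultrafilter $\nu$ concentrates on the atoms
with one particular kernel, which we call the kernel of $\nu$. Where
these atoms have an $i$-th colour, the $i$-th colour of $\nu$ is the
corresponding image of $\nu$ in $\beta C$. Say that $\nu$ \emph{fits}
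a tuple $x\in\kappa^n$ if its kernel is $\{(i,j):x_i=x_j\}$, and its
$i$-th colour is $\lambda(\{x_j:j\ne i\})$ whenever this set is a
face. A tuple with a repetition is fitted by exactly one ultrafilter.
A tuple without repetitions is fitted by at least one, by Theorem
\ref{col-thm}(i).

Write $x\equiv_ix'$ when the two tuples agree outside $i$. We claim
that an ultrafilter $\mu(x)$ fitting $x$ can be chosen for each $x$ so
that
\[\tag{6}\label{wit}
\mbox{if $\sigma_i(\nu)=\sigma_i(\mu(x))$, then $\nu=\mu(x')$ for some
$x'\equiv_ix$.}\]
Note that $\sigma_i(\mu(x))$ depends neither on the choice of $\mu(x)$
nor on $x_i$. So the triples $(x,i,\nu)$ to which \eqref{wit} applies
are known in advance, and there are $\kappa$ of them.

Assume first that the kernel of $\nu$ has fewer than $n$ classes. It
is enough to find $x'\equiv_ix$ fitted by $\nu$. If the kernel relates
$i$ to some $j\ne i$, take $x'_i=x_j$. Otherwise $H=\{x_j:j\ne i\}$
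has at most $n-2$ elements, and we take $x'_i\notin H$. When
$|H|=n-2$, we use Theorem \ref{col-thm}(iii) to get the right value on
$Hx'_i$.

If the kernel of $\nu$ has $n$ classes, then $\nu$ fits $\kappa$ many
tuples $x'\equiv_ix$, by Theorem \ref{col-thm}(ii). By a recursion of
length $\kappa$ we pick different tuples $x'$ for different triples
$(x,i,\nu)$ of this kind, and put $\mu(x')=\nu$. On the remaining
tuples we choose any fitting ultrafilter. This proves \eqref{wit}.

Let $\rep(X)=\{x:X\in\mu(x)\}$. This is a Boolean homomorphism which
respects the diagonals. We have $c_iX\in\mu(x)$ if and only if
$\sigma_i[X]\in\sigma_i(\mu(x))$. This holds if and only if some $\nu$
containing $X$ has $\sigma_i(\nu)=\sigma_i(\mu(x))$. By \eqref{wit},
the last condition says that $X\in\mu(x')$ for some $x'\equiv_ix$. So
$\rep$ respects cylindrifications. Every colour is the value of some
face, and together with \eqref{wit} this shows that every principal
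ultrafilter is some $\mu(x)$. Hence $\rep$ is one-to-one, and (i) is
proved.

To prove (ii), let $Y=\pi[Q_1]\cup\dots\cup\pi[Q_m]$ with each $Q_l$
independent. For any independent $Q$, the following hold in
$\Cm S(\Gamma)$, where atoms are identified with singletons:
\begin{gather*}
s\le g;g,\qquad s\le h;h,\qquad g;h=Y,\qquad \pi[Q]\le Q;h,\\
(g;Q)\cdot(h;h)\le Q^\circ,\qquad s\cdot(Q^\circ;Q^\circ)=0.
\end{gather*}
Suppose that $\Cm S(\Gamma)\subseteq\Bb$, where $\Bb$ has a
five-dimensional relational basis. Start with $N(0,1)\le s$. Changing
$N$ at 2 and then at 3, we arrange that $N(0,2),N(2,1)\le g$ and
$N(0,3),N(3,1)\le h$. Then the atom $N(2,3)$ is below $g;h=Y$, so it
is below $\pi[Q]$ for one of the sets $Q=Q_l$. Changing $N$ at 4, we
get $N(2,4)\le Q$ and $N(4,3)\le h$. Now both $N(0,4)$ and $N(1,4)$
are below $(g;Q)\cdot(h;h)\le Q^\circ$. So
$N(0,1)\le s\cdot(Q^\circ;Q^\circ)=0$, a contradiction.

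Finally, suppose that $\Cm S_n(\Gamma)\in\RCA_n$. Then there is a
homomorphism $\rep$ into the algebra of all subsets of some $U^n$
which does not annihilate the set of atoms with $0$-th colour $s$. Let
$\mu(x)=\{X:x\in\rep(X)\}$. This ultrafilter has the same kernel as
$x$. When $F=\{x_j:j\ne i\}$ is a face, let $\lambda(F)$ be the $i$-th
colour of $\mu(x)$.

We check that $\lambda(F)$ depends only on $F$. It does not depend on
$x_i$, because $\rep$ respects $c_i$. When $x_i=x_j$, the $i$-th and
$j$-th colours of $\mu(x)$ coincide. So the value does not change if
we move a point of $F$ into the unused position. Any two placements of
$F$ in $n$ positions are connected by such moves.

The values of $\lambda$ on the faces of a simplex form an allowed
sequence, since they are the colours of a single $\mu(x)$. Let $T$ be
a set of allowed sequences of length $n$, regarded as a set of atoms,
and let $T_0,\dots,T_{n-1}$ be its projections. Since $\rep$ respects
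$c_0$, for each face $B=\{u_1,\dots,u_{n-1}\}$ we have:
\[\tag{7}\label{ext}
\mbox{if $T_0\in\lambda(B)$, some $w\notin B$ has
$T_i\in\lambda(Bw\setminus\{u_i\})$ for all $i\ge1$.}\]

Take a face $Kab$ with value $s$. Apply \eqref{ext} to the single
sequences $(s,g,g,f,\dots,f)$ and $(s,h,h,f,\dots,f)$. We get $u$ and
$v$ with
\[\lambda(Kua)=\lambda(Kub)=g,\qquad\lambda(Kva)=\lambda(Kvb)=h.\]
Then $u\ne v$, and the simplex $Kuva$ shows that $Y\in\lambda(Kuv)$.
So $\pi[Q]\in\lambda(Kuv)$ for one of the sets $Q=Q_l$. Apply
\eqref{ext} to $\{(\pi(z),z,h,f,\dots,f):z\in Q\}$. We get
$w\notin Kuv$ with $Q\in\lambda(Kuw)$ and $\lambda(Kvw)=h$. As
$g\notin Q$, we have $w\ne a,b$. The simplex $Kuaw$ and (F2) give
$Y\cup Q^\circ\in\lambda(Kaw)$. The simplex $Kvaw$ and (F3) give
$Y\notin\lambda(Kaw)$. So $Q^\circ\in\lambda(Kaw)$, and in the same
way $Q^\circ\in\lambda(Kbw)$. Since $Q$ is independent, the simplex
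$Kabw$ violates (F5). This contradiction finishes the proof. \qed

\section{Completions and set theory}\label{compl-sec}

Throughout this section, $\V$ is either $\RRA$ or $\RCA_n$ for a
finite $n\ge3$, and $\Str\V$ is the class of atom structures $S$ with
$\Cm S\in\V$.

Let $\theta$ be an existential second-order sentence in a finite
relational signature. By introducing Skolem functions, and then naming
nested terms by new universally quantified variables, we can write it
as
\[\exists F_1\dots\exists F_m\,\forall x_1\dots\forall x_k\,\varphi.\]
Here $\varphi$ is quantifier-free, and each $F_i$ is a function or
relation variable that is applied only to variables among
$x_1,\dots,x_k$.

For a structure $\Mm$ with universe $D$ we define a fibred graph
$\Gamma(\Mm,\theta)$. Let $Y$ be the set of nonempty finite subsets of
$D$. A vertex over $y\in Y$ consists of $y$ and of interpretations of
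the $F_i$ on arguments from $y$, which make $\varphi$ true for all
$x_1,\dots,x_k\in y$. The functions may take values anywhere in $D$.
Two vertices are adjacent if they disagree at some argument where both
are defined. (For the sentence asserting the existence of an
injection, this is essentially the inverse system of Waterhouse
\cite{wat}.) Let $S(\Mm,\theta)$ be the atom structure of this fibred
graph in the signature of $\V$.

\begin{thm}\label{so-thm}
$S(\Mm,\theta)\in\Str\V$ if and only if $\theta$ is false in $\Mm$.
\end{thm}

\noindent{\bf Proof.} By Theorem \ref{crit-thm}, we have to show that
$\Gamma(\Mm,\theta)$ is finitely covered exactly when
$\Mm\models\theta$. If $F_1,\dots,F_m$ witness $\theta$, then their
finite restrictions form an independent set which maps onto $Y$.

Conversely, let $Y$ be the union of finitely many sets $\pi[Q_l]$ with
$Q_l$ independent. One of these sets is cofinal in $Y$ under
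inclusion. For otherwise we could choose $y_l\in Y$ with no superset
in $\pi[Q_l]$, and the union of the $y_l$ would lie in none of the
sets. If $\pi[Q_l]$ is cofinal, then the members of $Q_l$ combine to
total interpretations of the $F_i$, because they agree pairwise. Any
$x_1,\dots,x_k$ lie in the domain of one member of $Q_l$, so these
interpretations witness $\theta$. \qed

Each atom of $S(\Mm,\theta)$ is a finite object. The finitely many
elements of $D$ that occur in it form its \emph{support}. Since
$\varphi$ is quantifier-free, for each substructure $\Mm'$ of $\Mm$,
\[\tag{8}\label{supp}
\mbox{the atoms with support in $\Mm'$ form the substructure
$S(\Mm',\theta)$.}\]
This substructure is countable when $\Mm'$ is. An isomorphism of
structures induces an isomorphism of their atom structures, and this
commutes with restriction to substructures.

We can now answer the questions of Hirsch and Hodkinson.

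\begin{thm}\label{main-thm}
The class $\Str\V$ is not absolute, and it is not closed under
elementary equivalence. In more detail, {\rm (i)--(v)} below are true.
\begin{description}
\item[(i)] Let $M\subsetneq N$ be transitive models of {\rm ZFC} with
the same ordinals. Some atom structure in $M$ is strongly
representable in $M$ but not in $N$.
\item[(ii)] For every infinite cardinal $\kappa$ there are atom
structures $S_0\subseteq S_1\subseteq S_2$ such that both inclusions
are $L_{\infty\kappa}$-elementary, $S_1\in\Str\V$, and
$S_0,S_2\notin\Str\V$.
\item[(iii)] There is an explicitly defined atomic algebra in $\V$
whose completion is in $\V$ if and only if $2^{\aleph_0}>\aleph_1$.
\item[(iv)] The members of $\Str\V$ with universe $\omega$ form a
$\Pi^1_1$-complete set.
\item[(v)] Some countable $S\in\Str\V$ is elementarily equivalent to a
countable atom structure outside $\Str\V$, and has an ultrapower
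outside $\Str\V$.
\end{description}
\end{thm}

\noindent{\bf Proof.} We start with (i). Transitive models of ZFC with
the same sets of ordinals are equal \cite[Theorem 13.28]{jech}. So
some ordinal $\delta$ has a subset in $N\setminus M$. Let $\Mm\in M$
be the disjoint union of $\delta$ and $\mathcal P(\delta)\cap M$, with
predicates for the two parts and the membership relation between them.
Let $\theta$ say that some subset of the first part is not the set of
members of any element of the second part. According to $M$ this
sentence is false in $\Mm$, and according to $N$ it is true. The two
models compute the same $S(\Mm,\theta)$, because it is built from
finite objects. Now apply Theorem \ref{so-thm} in each model.

For (ii), let $\Mm(A,B)$ be the disjoint union of two sets $A$ and
$B$, with a predicate for each. Let $\theta$ say that there is an
injection of the first into the second, and write $S(A,B)$ for
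$S(\Mm(A,B),\theta)$. By Theorem \ref{so-thm},
\[\tag{9}\label{card}
S(A,B)\in\Str\V\quad\mbox{if and only if}\quad|A|>|B|.\]
Take $S_0=S(\kappa,\kappa)$, $S_1=S(\kappa^+,\kappa)$ and
$S_2=S(\kappa^+,\kappa^+)$. Consider two structures of the form
$\Mm(A,B)$ in which both parts have size at least $\kappa$. A partial
isomorphism between them of size less than $\kappa$ can be extended to
cover any further set of size less than $\kappa$, on either side. The
supports of fewer than $\kappa$ atoms have a union of size less than
$\kappa$. So, by \eqref{supp}, the induced partial isomorphisms of
atom structures have the same extension property. Hence they preserve
all $L_{\infty\kappa}$-formulas. For $S_0\subseteq S_1$ and
$S_1\subseteq S_2$, the inclusion agrees with one of these maps on any
set of fewer than $\kappa$ atoms. This proves (ii).

For (iii), let $S=S(\mathbb R,\omega_1)$, and take the term algebra of
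$S$, that is, the subalgebra of $\Cm S$ generated by the singletons.
By the preceding argument with $\kappa=\omega$, $S$ is elementarily
equivalent to $S(\omega_1,\omega)\in\Str\V$. Venema's theorem says
that, for a conjugated variety such as $\V$, the atom structures whose
term algebra lies in the variety form an elementary class \cite{ven},
\cite[Theorem 2.84]{hhbook}. So the term algebra of $S$ is in $\V$.
Its completion is $\Cm S$, and by \eqref{card} this is in $\V$ exactly
when $|\mathbb R|>\aleph_1$.

For (iv), note that $S\in\Str\V$ says that countably many equations
hold for all choices of subsets of $S$. When the universe is $\omega$,
this is a $\Pi^1_1$ condition. Let $\theta$ now say that some nonempty
set has no least element. For a linear order $L$, Theorem \ref{so-thm}
shows that $S(L,\theta)\in\Str\V$ exactly when $L$ is a well-order. If
$L$ has universe $\omega$, the atoms can be coded by natural numbers
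and listed in increasing order of their codes. Then
$L\mapsto S(L,\theta)$ is continuous. The well-orders on $\omega$ form
a $\Pi^1_1$-complete set \cite[Section 32]{kech}, and (iv) follows.

For (v), keep this $\theta$, and let $T$ be the first-order theory of
$S(\omega_1,\theta)$. By \eqref{supp}, this structure is the union of
the continuous chain of countable substructures $S(\alpha,\theta)$,
$\omega\le\alpha<\omega_1$. Unboundedly many of them are elementary
substructures. So the Borel set of linear orders $L$ on $\omega$ with
$S(L,\theta)\models T$ contains well-orders of arbitrarily large
countable type. The boundedness theorem says that the types in an
analytic set of well-orders are bounded below $\omega_1$
\cite[Section 31]{kech}. Hence our Borel set also contains an order
that is not a well-order. This gives countable models $S\in\Str\V$ and
$S'\notin\Str\V$ of $T$.

By the Keisler--Shelah theorem, $S$ and $S'$ have isomorphic
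ultrapowers. Taking each subset of $S'$ to its ultrapower embeds
$\Cm S'$ into the complex algebra of the ultrapower of $S'$ (compare
\cite{gold}). So that complex algebra is not in $\V$. \qed

In the relation algebra case, Theorem \ref{crit-thm} shows that all
the non-representable complex algebras above lie outside $\RA_5$. The
equational theory of $\V$ is recursively enumerable, so (iv) and
Mostowski's absoluteness theorem show that strong representability
\emph{is} absolute for atom structures that are countable in the
smaller model. Thus the least size at which absoluteness can fail is
$\aleph_1$. It does fail there: by \eqref{card}, $S(\omega_1,\omega)$
stops being strongly representable when $\omega_1$ is collapsed.

By Theorem \ref{main-thm}(ii), an elementary substructure of a
strongly representable atom structure need not be strongly
representable. We finish by asking whether \emph{some} small
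substructure is. Call a cardinal $\kappa$ a \emph{reflection cardinal}
for $\V$ if, for every $S\in\Str\V$ and every countable set of
finitary operations on $S$, some nonempty substructure of size less
than $\kappa$ is closed under these operations and belongs to
$\Str\V$.

\begin{thm}\label{sc-thm}
There is a reflection cardinal for $\V$ if and only if there is a
supercompact cardinal. In that case the least reflection cardinal is
the least supercompact cardinal.
\end{thm}

\noindent{\bf Proof.} Let $\kappa$ be supercompact, and let
$S\in\Str\V$ and the operations be given. Put $\xi=|S|+\kappa$. Choose
an elementary embedding $j$ of the universe into a transitive class
$M$ closed under $\xi$-sequences, with critical point $\kappa$ and
$j(\kappa)>\xi$. The substructure $j[S]$ of $j(S)$ is isomorphic to
$S$, and it is closed under the images of the operations. It belongs
to $M$ together with all its subsets. So in $M$ it is a member of
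$\Str\V$ of size less than $j(\kappa)$. By elementarity, $S$ has a
substructure of the required kind. Thus $\kappa$ is a reflection
cardinal.

For the converse we use the following theorem of M. Magidor
\cite{mag}. Assume that whenever a structure of finite relational
signature satisfies a universal second-order sentence, so does one of
its elementary substructures of size less than $\kappa$. Then there is
a supercompact cardinal $\le\kappa$.

Let $\kappa$ be a reflection cardinal, and let an existential
second-order sentence $\theta$ be false in $\Mm$. Then
$S=S(\Mm,\theta)\in\Str\V$. Fix Skolem functions for $\Mm$, including
a constant. Choose $k$-ary operations $o_{k,l}$ on $S$, for
$k,l<\omega$, so that the values $o_{k,l}(a_1,\dots,a_k)$, $l<\omega$,
list all atoms supported in the Skolem hull of the supports of
$a_1,\dots,a_k$. By \eqref{supp}, a subset of $S$ closed under these
operations is $S(\Mm',\theta)$ for an elementary substructure $\Mm'$
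of $\Mm$, and it has at least as many elements as $\Mm'$. Some such
subset has size less than $\kappa$ and belongs to $\Str\V$. By Theorem
\ref{so-thm}, $\theta$ is false in the corresponding $\Mm'$. So
Magidor's theorem applies. \qed

Our construction colours faces with $n-1$ points, and it depends on
$n$ being finite. This leaves the following question.

\begin{prb}
Let $\alpha$ be an infinite ordinal. Is $\Str\RCA_\alpha$ absolute? Is
it closed under elementary equivalence?
\end{prb}

\end{document}
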